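\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Rational angles in lattices of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study lines in $\R^d$, in particular lines spanned by lattice vectors, which meet at angles that are rational multiples of $\pi$. We prove that a set of such lines with at most $k$ different angles has at most $C(k)d^2$ elements. The exponent $2$ is attained by root systems; for general angles the correct exponent is at least $k$.

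We also bound the number of lines, with no restriction on $k$, when the denominators of the angles avoid a given odd prime. This bound is attained by $F_4$ and $H_4$. Finally, we realize the rational points of any projective variety over $\Q$ as the rational angles of a single lattice.
\end{abstract}

\maketitle

\section{Introduction}

Call an angle \emph{rational} if its amplitude is a rational multiple of $\pi$. Call a finite set of lines through the origin of $\R^d$ a \emph{rational tuple} if any two of them form a rational angle. The basic example lies in the lattice $\Z^d$: the vectors $e_i$ and $e_i\pm e_j$ span $d^2$ lines, which meet at the angles $\pi/4$, $\pi/3$ and $\pi/2$. Our main concern is whether other lattices, or other rational angles, allow essentially larger configurations.

\medskip

Let us recall what is known.

Dvornicich, Veneziano and Zannier \cite{DVZ} began the classification of rational angles in plane lattices, and completed it with Lombardo in \cite{DLVZ}. Among their results, a rational tuple in a plane lattice has at most six lines, and a plane lattice has infinitely many rational angles only if it has complex multiplication. The problem in higher dimensions is raised in a footnote to \cite{DVZ}.

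Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR} classified all rational tuples in $\R^3$, whether or not they lie in a lattice, and so solved a problem of Conway and Jones \cite{CJ}. Such a tuple has at most $15$ lines, unless it is contained in the union of a plane and its normal. Like the classification in the plane, this work solves explicit equations in roots of unity with the help of a computer. The size of these equations grows very quickly with the dimension.

In arbitrary dimension, Cameron, Goethals, Seidel and Shult \cite{CGSS} showed that lines at the angles $\pi/3$ and $\pi/2$ belong to a root system, so that there are $O(d^2)$ of them. For general rational angles the reflections attached to the lines need not generate a finite group, and this approach is not available. One can appeal to bounds which ignore arithmetic. Lines with $k$ different angles number $O(d^{2k})$, by Delsarte, Goethals and Seidel \cite{DGS}. If the angles are fixed as $d$ grows, they number $O(d^k)$, by Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS}. The exponent $k$ cannot be lowered, as the $\binom dk$ vectors with $k$ coordinates equal to $1$ and the others equal to $0$ show.

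\medskip

We consider the following questions.

\medskip

{\bf 1.} How fast can a rational tuple with a given number of amplitudes grow with the dimension?

{\bf 2.} How do the denominators of the angles affect its size?

{\bf 3.} Can the rational angles of a lattice of any rank be described as explicitly as in the plane?

\medskip

Our main result answers the first question: no finite set of rational angles beats the root systems by more than a constant factor.

\begin{thm}\label{thm:main}
For every $k\geq1$ there is a constant $C(k)$ with the following property. In any dimension $d$, a rational tuple in $\R^d$ with at most $k$ different amplitudes has at most $C(k)d^2$ lines.
\end{thm}

The constant depends only on the number of amplitudes, and not on their values. For every $k\geq2$ the order $d^2$ is attained, by the lines spanned by the $e_i\pm e_j$. As an instance, lines whose mutual angles are whole numbers of degrees number $O(d^2)$, where the theorem of \cite{BDKS} gives $O(d^{90})$. For lattices we obtain a statement with no hypothesis on the amplitudes.

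\begin{cor}\label{cor:lattice}
Let $\Lambda\subset\R^d$ be a lattice whose Gram matrix has entries in a number field of degree $D$. Then every rational tuple in $\Lambda$ has at most $C'(D)d^2$ lines, where $C'(D)$ depends only on $D$.
\end{cor}

The proof of Theorem~\ref{thm:main} has an arithmetical and a geometrical part. The cosines of rational angles satisfy a great many linear relations over $\Q$. We show that, by contrast, their \emph{tensor squares} satisfy only one, namely
\[
 1\otimes1=4\left(\tfrac12\otimes\tfrac12\right).
\]
This gives a quadratic bound as soon as the lines can be oriented so that no angle is appreciably obtuse. We then show that a positive proportion of the lines can always be so oriented.

On the second question we prove the following, in which the number of amplitudes is arbitrary. A tuple is \emph{irreducible} if it is not the union of two non-empty mutually orthogonal parts.

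\begin{thm}\label{thm:prime}
Let $X$ be an irreducible rational tuple spanning $\R^d$, with $d\geq3$. Let $p$ be an odd prime which divides the denominator of no amplitude of $X$. Then
\[
 \abs X\leq\binom{d+p-3}{p-2}+d .
\]
\end{thm}

For $p=3$ the bound is $2d$, so an irreducible tuple can have more than linear size only through the prime $3$. For $d=4$ the bound is $24$ when $p=5$ and $60$ when $p=7$. These values are attained by the root systems $F_4$ and $H_4$. In particular, the largest irreducible set of lines spanning $\R^4$ and meeting at whole numbers of degrees has exactly $60$ elements.

The third question has a negative answer. In \cite{DVZ} certain curves of genus up to $5$ appear as the plane lattice varies. In higher rank every variety appears, and already for a fixed lattice.

\begin{thm}\label{thm:variety}
Let $\V$ be a projective variety over $\Q$. There is a lattice whose rational angles are all right angles and are in bijection with $\V(\Q)$. Its Gram matrix has real algebraic entries and can be computed from equations for $\V$.
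\end{thm}

Together with the recent negative solution of Hilbert's tenth problem over $\Q$ \cite{H10}, this implies that no algorithm decides whether a lattice with algebraic Gram matrix has a rational angle.

\medskip

Two things are left open. Our constant $C(k)$ comes from a compactness argument and is not explicit. We also do not know whether it can be replaced by an absolute constant for irreducible tuples spanning $\R^d$ with $d\geq3$. (In the plane it cannot, because of the regular polygons.)

\subsection*{Two concrete examples}
Large rational tuples need not resemble root systems. In both examples below the vectors named by letters form an orthonormal basis, and all indices run from $1$ to $n$. Each tuple lies in the lattice generated by suitable multiples of the basis vectors.

First let $t=\cos(2\pi/5)$, so that $t+\frac12=\cos(\pi/5)$. The $n^2$ unit vectors
\[
 \sqrt t\,u+\sqrt{\tfrac12-t}\;e_a+\sqrt{\tfrac12}\,f_b
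\]
lie in $\R^{2n+1}$ and meet at the angles $\pi/5$, $\pi/3$ and $2\pi/5$. So quadratic growth is possible without right angles.

Now fix $N$, and consider the largest number of lines in $\R^d$ whose angles are multiples of $\pi/N$. By Theorem~\ref{thm:main} it is always $O(d^2)$, and by the examples above it has exactly this order if $6\mid N$ or $15\mid N$. If $3\nmid N$ it has order $d$, by Theorem~\ref{thm:prime} applied to the irreducible components; a plane component has at most $N$ lines.

For the second example let $\theta$ be \emph{any} rational angle in $(\pi/3,\pi/2)$, and put $t=\cos\theta$. The $n^3$ unit vectors
\[
 \sqrt t\,u_i+\sqrt{\tfrac12-t}\,(e_{ia}+f_{ib})+\sqrt t\,g_{ab}
\]
lie in $\R^{3n^2+n}$ and meet at the angles $\pi/3$, $\theta$ and $\pi/2$. Thus parametric families with unbounded denominators, which in plane lattices have at most four lines, reach the order $d^{3/2}$ in dimension $d$.

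\subsection*{Organization of the paper}
In \S\ref{sec:notation} we fix the terminology.

In \S\ref{sec:equations} we study linear and quadratic relations among cosines of rational angles.

In \S\ref{sec:obtuse} we show how to remove obtuse angles from a set of vectors with few inner products. No arithmetic is used there.

In \S\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:lattice}.

In \S\ref{sec:prime} and \S\ref{sec:variety} we prove Theorems~\ref{thm:prime} and~\ref{thm:variety}. These two sections depend only on \S\ref{sec:notation}.

\section{Terminology and notation}\label{sec:notation}

All lines pass through the origin. An \emph{angle} is an unordered pair of distinct lines, and its \emph{amplitude} is taken in $(0,\pi/2]$. If the amplitude is $a\pi/b$ with $a,b$ coprime positive integers, we call $b$ its \emph{denominator}. An angle or a tuple lies in a lattice if each of its lines is spanned by a vector of the lattice.

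We choose one unit vector on each line of a tuple $X$, and identify $X$ with this set of vectors. Its Gram matrix is $G=(\ip xy)_{x,y\in X}$. The diagonal entries of $G$ are $1$, and the others have the form $\pm\cos\theta$ with $\theta$ an amplitude. If $X$ is rational, they all lie in a cyclotomic field.

Functions are applied to matrices entry by entry, and $A\circ B$ is the entrywise product. We use two standard facts. First, if $\sigma$ is an automorphism of a field containing the entries of $A$, then $\sigma(A)$ has the same rank as $A$. Second, $\rk(A\circ B)\leq\rk A\cdot\rk B$, because $A\circ B$ is a submatrix of $A\otimes B$.

\section{Equations in roots of unity}\label{sec:equations}

\subsection{Linear relations}
We need the following theorem of Mann \cite{Mann}; see also \cite{CJ}.

\begin{thm}[Mann]\label{thm:mann}
Let $\sum_{j=1}^{n}a_j\xi_j=0$, where the $a_j$ are non-zero rational numbers, the $\xi_j$ are roots of unity and $\xi_1=1$. If no proper non-empty subsum vanishes, then the order of each $\xi_j$ divides the product of the primes not exceeding $n$.
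\end{thm}

\begin{lemma}\label{lem:linear}
Let $k\geq1$, and let $P$ be the product of the primes not exceeding $2k+1$. Then $1$ is not a $\Q$-linear combination of $k$ or fewer numbers $\cos\theta$ with $\theta\in(0,\pi/2]\cap\Q\pi$ and $\cos\theta<1/P$.
\end{lemma}

\begin{proof}
Writing $2\cos\theta=e^{i\theta}+e^{-i\theta}$, such a combination gives a vanishing sum of at most $2k+1$ terms. Split it into minimal vanishing subsums. The one containing the term $1$ also contains some $e^{\pm i\theta}$, so $\theta=2\pi a/P$ for an integer $a$, by Theorem~\ref{thm:mann}. Since $P\equiv2\pmod4$ and $\theta\leq\pi/2$, we have
\[
 \frac\pi2-\theta=\frac{(P-4a)\pi}{2P}\geq\frac\pi P .
\]
Hence $\cos\theta\geq\sin(\pi/P)\geq2/P$, a contradiction.
\end{proof}

\subsection{Quadratic relations}
The next statement is the arithmetical reason for the exponent $2$. It holds for relations of any length.

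\begin{prop}\label{prop:tensor}
The elements $\cos\theta\otimes\cos\theta$ of $\R\otimes_\Q\R$, for $\theta\in(0,\pi/2)\cap\Q\pi$, are linearly independent over $\Q$.
\end{prop}

\begin{proof}
Suppose that $\sum_jc_j\cos\theta_j\otimes\cos\theta_j=0$, with distinct $\theta_j$ and rational $c_j$. Choose a multiple $N$ of $6$ such that every $e^{i\theta_j}$ is an $N$-th root of unity. For $a$ prime to $N$, let $\sigma_a$ be the automorphism of the $N$-th cyclotomic field which raises the $N$-th roots of unity to the power $a$. Applying the $\Q$-bilinear map $(s,t)\mapsto\sigma_a(s)\sigma_b(t)$ to the relation, we get
\begin{equation}\label{eq:conj}
 \sum_jc_j\cos(a\theta_j)\cos(b\theta_j)=0\qquad\text{whenever }\gcd(ab,N)=1 .
\end{equation}
For $n\in\Z$ put $g(n)=\sum_jc_j\cos(2n\theta_j)$. With $a=n+m$ and $b=n-m$, equation \eqref{eq:conj} becomes
\begin{equation}\label{eq:g}
 g(n)+g(m)=0\qquad\text{whenever $n+m$ and $n-m$ are prime to $N$.}
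\end{equation}

Let $n\in\Z$ and $n'=n+6$. By the Chinese remainder theorem we can choose $m$ such that
\[
 m\equiv n+1\pmod2,\qquad m\equiv1-n^2\pmod3,
\]
and $m\not\equiv\pm n,\pm n'\pmod p$ for every prime $p\geq5$ dividing $N$. This is possible because at most four classes modulo $p$ are excluded. The four numbers $n\pm m$ and $n'\pm m$ are then prime to $N$. So \eqref{eq:g} gives $g(n)=-g(m)=g(n')$, and $g$ has period $6$.

As $0<2\theta_j<\pi$, the functions $n\mapsto e^{\pm2in\theta_j}$ are distinct characters of $\Z$, hence linearly independent. The identity $g(n+6)-g(n)=0$ therefore forces $c_j(e^{12i\theta_j}-1)=0$ for each $j$. So only $\theta_j=\pi/6$ and $\theta_j=\pi/3$ can have non-zero coefficients. Their cosines $\sqrt3/2$ and $1/2$ are linearly independent over $\Q$, and so are the tensor squares. Thus all $c_j$ vanish.
\end{proof}

\section{Removing obtuse angles}\label{sec:obtuse}

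The aim of this section is the following.

\begin{prop}\label{prop:acute}
For every integer $s\geq1$ and every $\eta>0$ there is $c(s,\eta)>0$ with the following property. Let $X$ be a finite set of unit vectors in a euclidean space, such that $\ip xy$ takes at most $s$ values for $x,y\in X$. Then $X$ has a subset $X'$ with
\[
 \abs{X'}\geq c(s,\eta)\abs X\qquad\text{and}\qquad\ip xy>-\eta\quad\text{for all }x,y\in X'.
\]
\end{prop}

The vectors $\pm e_i\pm e_j$ show the mechanism. Two of them have negative inner product only if they have opposite signs in a common coordinate. Choose a sign at random for each coordinate, and keep the vectors which agree with these choices. On average a quarter of them survive, and no obtuse angle does. We shall find a substitute for the coordinates in general. We do so first in the presence of a group of symmetries, and then pass to finite sets by compactness.

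\subsection{Configurations with symmetries}
The idea of using alternating projections in the next lemma is taken from Chevalier and Hrushovski \cite{CH}, who prove a much more general structure theorem in model-theoretic terms. We give a direct proof of what we need.

\begin{lemma}\label{lem:common}
Let $Z$ be a weakly closed subset of a real Hilbert space $H$, such that $\ip z{z'}$ takes finitely many values for $z,z'\in Z$. Let $\Gamma$ be a group acting on $H$ by linear isometries and preserving $Z$, and write $\Gamma_x$ for the stabilizer of $x$. Then for all $x,y\in Z$ there is $c\in Z$ such that the orbits $\Gamma_xc$ and $\Gamma_yc$ are finite, and
\[
 \ip xc\geq0,\qquad\ip yc=\ip xy .
\]
\end{lemma}

\begin{proof}
The norms and the mutual distances of the points of $Z$ take finitely many values. In particular $Z$ is bounded, and a subset of $Z$ which is relatively compact for the norm is finite.

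For $x\in Z$, let $H_x$ be the set of vectors whose $\Gamma_x$-orbit is relatively compact. It is a closed $\Gamma_x$-invariant subspace containing $x$. The orthogonal projection $P_x$ onto $H_x$ therefore commutes with $\Gamma_x$. We claim that
\begin{equation}\label{eq:proj}
 P_xZ\subseteq Z .
\end{equation}
Let $v\in P_xZ$, and choose $z\in Z$ of least norm with $P_xz=v$. If $\Gamma_xz$ is finite, then $z\in H_x$ and $v=z\in Z$.

Otherwise, choose $g_i\in\Gamma_x$ such that the $g_iz$ are distinct. After passing to a subsequence, $g_iz$ converges weakly to some $w\in Z$, and $g_iv$ converges in norm to some $v'$. Then $P_xw=v'$. Also $\norm w<\norm z$, since equality would make the sequence $g_iz$ converge in norm. After passing to a further subsequence, $g_i^{-1}w$ converges weakly to some $z'\in Z$, and $\norm{z'}\leq\norm w<\norm z$. But
\[
 \norm{P_xg_i^{-1}w-v}=\norm{g_i^{-1}v'-v}=\norm{v'-g_iv}\longrightarrow0,
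\]
so $P_xz'=v$. This contradicts the choice of $z$ and proves \eqref{eq:proj}.

Now let $S=P_xP_yP_x$. Note that if a product of orthogonal projections preserves the norm of a vector, then each factor fixes that vector. By \eqref{eq:proj} the vectors $S^nx$ lie in $Z$. Their norms do not increase, and so are eventually constant. Hence $S^n(Sx-x)=0$ for some $n\geq1$. As $S$ is self-adjoint, $S^n$ and $S$ have the same kernel, and so $S^2x=Sx$.

Put $c=Sx\in Z$. It is fixed by $S$, hence by $P_x$ and $P_y$. Its orbits under $\Gamma_x$ and $\Gamma_y$ are thus relatively compact subsets of $Z$, and are finite. Moreover
\[
 \ip xc=\ip x{S^2x}=\norm c^2,\qquad\ip xc=\ip x{P_xP_yP_xx}=\norm{P_yx}^2 .
\]
So $\ip xc\geq0$, and $c=P_x(P_yx)$ has the same norm as $P_yx$. Therefore $c=P_yx$, and $\ip yc=\ip{P_yy}x=\ip xy$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:acute}}
Suppose that the statement fails for some $s$ and $\eta$. Then for each $n$ there is a set $X_n$, with at most $s$ inner products, such that
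\begin{equation}\label{eq:bad}
 \text{every subset of $X_n$ of density at least $1/n$ has a pair with $\ip xy\leq-\eta$.}
\end{equation}
List the inner products of $X_n$ as a point of $[-1,1]^s$, repeating values if necessary, and pass to a subsequence along which these points converge. Replacing each value by its limit, we obtain a finite set $L\subset[-1,1]$ and symmetric functions $\tau\colon X_n\times X_n\to L$ with
\begin{equation}\label{eq:tau}
 \max_{x,y\in X_n}\abs{\tau(x,y)-\ip xy}\longrightarrow0 .
\end{equation}

\medskip

\emph{A limit structure.} Let $\delta>0$ be a lower bound for the gaps between distinct elements of $L$. Fix an integer $r>4/\delta^2$, and a map $\rho\colon\R\to L$ which sends each number to a nearest element of $L$. Let $\F_n$ be the set of functions $X_n\to L$ of the form
\begin{equation}\label{eq:f}
 x\longmapsto\rho\Bigl(\frac1r\sum_{j=1}^r\tau(x,a_j)\Bigr),\qquad a_1,\dots,a_r\in X_n .
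\end{equation}
We regard $(X_n,\F_n)$ as a two-sorted first-order structure, with the finitely many relations ``$\tau(x,y)=t$'' and ``$f(x)=t$'' for $t\in L$.

Take a non-principal ultraproduct of these structures. Let $(M,\F)$ be an $\omega$-saturated and strongly $\omega$-homogeneous elementary extension of it (see \cite[Chapters 9 and 10]{Hodges}), and let $\Gamma$ be the automorphism group of $(M,\F)$. We use only the following three properties.
\begin{enumerate}[(a)]
\item A sentence true in $(M,\F)$ is true in $(X_n,\F_n)$ for infinitely many $n$. Equivalently, a sentence true for all large $n$ is true in $(M,\F)$.
\item A family of formulas, involving in all finitely many free variables and parameters, has a common solution if each finite subfamily has one.
\item Two finite tuples which satisfy the same formulas without parameters lie in the same $\Gamma$-orbit.
\end{enumerate}
By (a), an element of $\F$ is determined by its values, and $\F$ consists of the functions \eqref{eq:f} on $M$ with $a_1,\dots,a_r\in M$.

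By (a) and \eqref{eq:tau}, every finite matrix $(\tau(x_i,x_j))$ with $x_i\in M$ is a limit of Gram matrices of unit vectors. Hence there are a real Hilbert space $H$ and unit vectors $\hat x\in H$, for $x\in M$, which span a dense subspace and satisfy $\ip{\hat x}{\hat y}=\tau(x,y)$. The group $\Gamma$ acts on $H$ by linear isometries.

Let $Z$ be the weak closure of $\{\hat x:x\in M\}$. Passing to the limit in one variable at a time, we see that $\ip z{z'}\in L$ for all $z,z'\in Z$, including when $z=z'$. So Lemma~\ref{lem:common} applies to $Z$.

\medskip

\emph{Points of $Z$ give elements of $\F$.} Each $z\in Z$ is a limit in norm of convex combinations $z_0$ of the $\hat x$. We use Maurey's sampling argument. Choose $r$ points independently according to the coefficients of $z_0$. The expected squared distance between their average and $z_0$ is at most $1/r<\delta^2/4$. Taking $z_0$ close enough to $z$, we find $a_1,\dots,a_r\in M$ with
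\[
 \Bigl\lVert z-\frac1r\sum_{j=1}^r\hat a_j\Bigr\rVert<\frac\delta2 .
\]
Since $\ip{\hat x}z\in L$, the function $f_z(x)=\ip{\hat x}z$ coincides with \eqref{eq:f}. So $z\mapsto f_z$ is a $\Gamma$-equivariant map from $Z$ to $\F$.

\medskip

\emph{The substitute for coordinates.} Call a formula $\kappa(x,f)$ without parameters \emph{bounded} if there is an integer $D$ such that, for each $x\in M$, it has at most $D$ solutions $f\in\F$. A finite disjunction of bounded formulas is bounded.

Suppose that $f\in\F$ has a finite orbit under the stabilizer of $x\in M$. We claim that $(x,f)$ satisfies a bounded formula. By (c), only finitely many $f'$ are such that $(x,f')$ satisfies all the formulas that $(x,f)$ satisfies. By (b), a single such formula $\kappa$ already has finitely many solutions at $x$, say $D$. Adjoining to $\kappa$ the clause ``$\kappa(x,\cdot)$ has at most $D$ solutions'' proves the claim.

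Now let $x,y\in M$ with $\tau(x,y)<0$. Apply Lemma~\ref{lem:common} to $\hat x$ and $\hat y$. The resulting function $f=f_c$ has finite orbits under the stabilizers of $x$ and of $y$, and $f(x)\geq0>f(y)$. So for some bounded $\kappa$ the pair $(x,y)$ satisfies
\begin{equation}\label{eq:witness}
 \exists f\ \bigl(\kappa(x,f)\wedge\kappa(y,f)\wedge f(x)\geq0\wedge f(y)<0\bigr).
\end{equation}
In other words, the condition $\tau(x,y)<0$ and the negations of \eqref{eq:witness}, for all bounded $\kappa$, have no common solution. By (b), finitely many $\kappa$ suffice for this. Taking their disjunction, we obtain one formula $\kappa$ and an integer $D$ such that:
\begin{enumerate}[(i)]
\item for each $x$, the set $K(x)=\{f:\kappa(x,f)\}$ has at most $D$ elements;
\item if $\tau(x,y)<0$, then some $f\in K(x)\cap K(y)$ has $f(x)\geq0>f(y)$.
\end{enumerate}
These are first-order sentences. By (a), they hold simultaneously in $(X_n,\F_n)$ for infinitely many $n$.

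\medskip

\emph{Random signs.} Take such an $n$, and choose independent uniform signs $\varepsilon(f)$ for $f\in\F_n$. Keep $x\in X_n$ if $f(x)$ has the sign $\varepsilon(f)$ for every $f\in K(x)$, counting $0$ as positive. By (i), each $x$ is kept with probability at least $2^{-D}$. So some choice keeps a subset of density at least $2^{-D}$. By (ii), $\tau\geq0$ on this subset. For large $n$, \eqref{eq:tau} shows that all its inner products exceed $-\eta$. This contradicts \eqref{eq:bad} once $n\geq2^D$. \qed

\section{The quadratic bound}\label{sec:main}

\subsection{Tuples without appreciably obtuse angles}
In this case the bound is explicit. As in the usual polynomial method \cite{Koo}, we express the identity matrix through the Gram matrix. Allowing Galois conjugates of the Gram matrix lowers the degree of the expression to two.

\begin{prop}\label{prop:explicit}
Let $X\subset\R^d$ be a rational tuple with at most $k$ amplitudes, and let $P$ be as in Lemma~\ref{lem:linear}. If $\ip xy>-1/P$ for all $x,y\in X$, then
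\[
 \abs X\leq\binom{k+2}2d^2+(k+1)d .
\]
\end{prop}

\begin{proof}
Let $A$ be the set of non-zero cosines of amplitudes of $X$. Let $W$ be the $\Q$-span of $A\cup\{1\}$, of dimension $w\leq k+1$.

By Lemma~\ref{lem:linear} there is a $\Q$-linear form $\ell\colon W\to\Q$ with $\ell(1)=1$ and $\ell(t)=0$ for all $t\in A$ smaller than $1/P$. By Proposition~\ref{prop:tensor}, the tensors $t\otimes t$ with $t\in A\cup\{\frac12\}$ are linearly independent in $W\otimes_\Q W$. So there is a $\Q$-bilinear form $\beta$ on $W$ with
\[
 \beta(t,t)=\ell(t)\qquad\text{for all }t\in A\cup\{\tfrac12\}.
\]
Put $F(t)=\beta(t,t)-\ell(t)$. Then $F$ vanishes on $A\cup\{0\}$. It also vanishes at $-t$ if $t\in A$ and $t<1/P$, because then $\beta(t,t)=\ell(t)=0$. These cases cover all off-diagonal entries of the Gram matrix $G$. On the other hand,
\[
 F(1)=4\beta(\tfrac12,\tfrac12)-\ell(1)=4\ell(\tfrac12)-\ell(1)=1 .
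\]
Thus $F(G)$ is the identity matrix of size $\abs X$.

Let $K$ be a cyclotomic field containing $W$. By the independence of characters, the automorphisms of $K$ span $\Hom_\Q(K,\C)$ over $\C$. So we can choose $w$ of them, $\sigma_1,\dots,\sigma_w$, whose restrictions form a basis of $\Hom_\Q(W,\C)$. Writing $\ell$ and $\beta$ in this basis, we get
\[
 F(G)=\sum_{i\leq j}b_{ij}\,\sigma_i(G)\circ\sigma_j(G)+\sum_ia_i\,\sigma_i(G)
\]
for some complex numbers $a_i,b_{ij}$. Each $\sigma_i(G)$ has rank at most $d$. Hence $\abs X=\rk F(G)\leq\binom{w+1}2d^2+wd$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inner products of the tuple $X$ take at most $2k+1$ values. Apply Proposition~\ref{prop:acute} with $s=2k+1$ and $\eta=1/P$, and then apply Proposition~\ref{prop:explicit} to the resulting subset. We obtain
\[
 c(2k+1,1/P)\,\abs X\leq\binom{k+2}2d^2+(k+1)d .
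\]
Since $P$ depends only on $k$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Let $v,w\in\Lambda$ form a rational angle of amplitude $\theta$ and denominator $b$. Then
\[
 \cos2\theta=\frac{2\ip vw^2}{\ip vv\ip ww}-1
\]
has degree at most $D$ over $\Q$. As $e^{2i\theta}$ has order $b$, we get $\varphi(b)\leq2D$. So the number of possible amplitudes is bounded in terms of $D$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
The geometrical step cannot be replaced by an argument about ranks alone, because Theorem~\ref{thm:main} is false for indefinite forms. In a space of signature $(3n,1)$ take orthonormal vectors $e_a,f_b,g_c$, and a vector $h$ orthogonal to them with $\ip hh=-1$. The $n^3$ vectors $(e_a+f_b+g_c+h)/\sqrt2$ have norm $1$, and their mutual inner products are $0$ and $\pm\frac12$.
\end{rem}

\section{Tuples whose denominators avoid a prime}\label{sec:prime}

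Here we use the fact, familiar from the study of torsion points on curves \cite{Lang}, that a root of unity of order prime to $p$ is conjugate to its $p$-th power. We combine it with the splitting theorem of Lovitz and Petrov \cite{LP}.

\begin{thm}[Lovitz--Petrov]\label{thm:split}
Let $v_a=v_{a,1}\otimes\dots\otimes v_{a,q}$, for $a=1,\dots,n$, be non-zero tensors, where $n,q\geq2$. Let $d_j$ be the dimension of the span of $v_{1,j},\dots,v_{n,j}$. If the span of the $v_a$ has dimension at most $\sum_j(d_j-1)$, then the family can be divided into two non-empty parts whose spans meet only in $0$.
\end{thm}

A minimal linearly dependent family cannot be so divided. Its span therefore has dimension at least $1+\sum_j(d_j-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $N$ be the least common multiple of the denominators. Since $p$ is prime to $2N$, the field $\Q(e^{i\pi/N})$ has an automorphism $\sigma$ sending $e^{i\pi/N}$ to its $p$-th power. Then
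\begin{equation}\label{eq:cheb}
 \sigma(G)=T_p(G),
\end{equation}
where $T_p(t)=2^{p-1}t^p-2^{p-3}pt^{p-2}+\cdots$ is the odd polynomial defined by $T_p(\cos\theta)=\cos p\theta$.

For $Y\subseteq X$, let $U_j(Y)$ be the space of functions on $Y$ given by homogeneous polynomials of degree $j$, and let $h_j(Y)$ be its dimension. This is also the dimension of the span of the tensors $y^{\otimes j}$, $y\in Y$. The space $U_j(Y)$ is the row space of their Gram matrix, so it is spanned by the functions $y\mapsto\ip{y'}y^j$ with $y'\in Y$. Since $Y$ consists of unit vectors, $U_{j-2}(Y)\subseteq U_j(Y)$.

Let $G_Y$ be the Gram matrix of $Y$, which has rank $h_1(Y)$. By \eqref{eq:cheb}, $U_p(Y)$ is contained in the sum of $U_{p-2}(Y)$ and the row space of $\sigma(G_Y)$. Hence
\begin{equation}\label{eq:hilb}
 h_p(Y)\leq h_{p-2}(Y)+h_1(Y).
\end{equation}
If the tensors $x^{\otimes p}$, $x\in X$, are linearly independent, then $\abs X=h_p(X)$. In that case \eqref{eq:hilb} gives the theorem, because $h_{p-2}(X)\leq\binom{d+p-3}{p-2}$.

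Suppose instead that they are dependent, and let $Y\subseteq X$ be minimal with this property. Apply Theorem~\ref{thm:split} to the tensors $y^{\otimes(p-2)}\otimes y\otimes y$. This gives
\[
 h_p(Y)\geq h_{p-2}(Y)+2h_1(Y)-2 .
\]
Comparing with \eqref{eq:hilb}, we find $h_1(Y)\leq2$. So $Y$ spans a plane $\Pi$. Moreover $\abs Y\geq p+2$, since the $p$-th powers of any $p+1$ pairwise non-proportional vectors of a plane are independent. In orthonormal coordinates on $\Pi$, write $y=(\cos\phi_y,\sin\phi_y)$ for $y\in Y$.

Let $x\in X$ be arbitrary, and write its projection on $\Pi$ as $r(\cos\psi,\sin\psi)$ with $0\leq r\leq1$. Adjoining the row $(\ip xy)_{y\in Y}$ to $G_Y$ does not increase the rank, and the same holds after applying $\sigma$. The entries of $\sigma(G_Y)$ are $\cos p(\phi_y-\phi_{y'})$. So there are constants $a,b$ with
\begin{equation}\label{eq:trig}
 T_p\bigl(r\cos(\phi-\psi)\bigr)=a\cos p\phi+b\sin p\phi
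\end{equation}
for $\phi=\phi_y$, $y\in Y$. Both sides are restrictions to the unit circle of binary forms of degree $p$, and they agree in more than $p$ directions. Hence \eqref{eq:trig} holds for all $\phi$.

In the Fourier expansion of the left side, $\cos\bigl((p-2)(\phi-\psi)\bigr)$ has the coefficient $pr^{p-2}(r^2-1)$. This must vanish, so $r=0$ or $r=1$. Every line of $X$ therefore lies in $\Pi$ or in $\Pi^\perp$. This is impossible, because $X$ is irreducible and spans a space of dimension at least $3$.
\end{proof}

\section{Lattices corresponding to rational points on a variety}\label{sec:variety}

We describe a lattice by a positive definite real quadratic form on $\Q^d$. Its lines are then the points of $\mathbb P_{d-1}(\Q)$.

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
After a Veronese embedding we may assume that $\V$ is defined by quadratic forms $q_1,\dots,q_s$ on $\Q^n$. Let $\mathcal B$ be the space of bilinear forms on $\Q^n$ spanned by the alternating forms and by the polar forms of the $q_i$. Let $\mathcal Q$ be the space of quadratic forms on $\Q^n\oplus\Q^n$ of the shape
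\[
 (u,u')\longmapsto A(u)+A'(u')+b(u,u'),
\]
where $A,A'$ are arbitrary rational quadratic forms and $b\in\mathcal B$. Since $\mathcal Q$ contains a positive definite form, it has a basis $Q_1,\dots,Q_h$ of positive definite forms.

Choose a prime $p>2^{h+1}$, and put $\omega_i=2^{2^i/p}$ for $i=1,\dots,h$. The field $\Q(2^{1/p})$ has prime degree and is not Galois, so it is linearly disjoint from the maximal abelian extension $\Q^{\mathrm{ab}}$. The integers $2^i+2^j$ with $i\leq j$ are distinct and smaller than $p$. Hence the products $\omega_i\omega_j$ with $i\leq j$ are linearly independent over $\Q^{\mathrm{ab}}$. Our lattice is $\Z^{2n}$ with the form
\[
 Q_0=\omega_1Q_1+\dots+\omega_hQ_h .
\]
All these choices are effective.

Suppose that $v=(v_1,v_2)$ and $w=(w_1,w_2)$ form a rational angle of amplitude $\theta$. Put $\gamma=\cos^2\theta$, so that $\gamma\in\Q^{\mathrm{ab}}$ and $\gamma<1$. Writing $Q(v,w)$ for the polar form of $Q$, the equation
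\begin{equation}\label{eq:angle}
 Q(v,w)^2=\gamma\,Q(v)Q(w)
\end{equation}
holds for $Q=Q_0$. For $Q=\sum z_iQ_i$, the difference of its two sides is a quadratic form in the $z_i$ with coefficients in $\Q^{\mathrm{ab}}$. This form vanishes at $(\omega_1,\dots,\omega_h)$, hence identically. So \eqref{eq:angle} holds for every $Q\in\mathcal Q$.

Take $Q(u,u')=\lambda(u)^2$, with $\lambda$ a rational linear form. As $\gamma\neq1$, we get $\lambda(v_1)\lambda(w_1)=0$ for all $\lambda$, so $v_1=0$ or $w_1=0$. Likewise $v_2=0$ or $w_2=0$. After exchanging $v$ and $w$ if necessary, we have $v=(v_1,0)$ and $w=(0,w_2)$.

Next take $Q$ to be the sum of the squares of all coordinates. This gives $\gamma=0$, so $\theta=\pi/2$. Equation \eqref{eq:angle} now says that $b(v_1,w_2)=0$ for all $b\in\mathcal B$. The alternating forms show that $w_2$ is proportional to $v_1$. The polar forms then show that $q_i(v_1)=0$ for all $i$.

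Conversely, if $u$ represents a point of $\V(\Q)$, then $(u,0)$ and $(0,u)$ are orthogonal for $Q_0$. This is the required bijection.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:variety}, an algorithm deciding whether a lattice with algebraic Gram matrix has a rational angle would decide whether a projective variety over $\Q$ has a rational point. Poonen \cite{Poonen} proved that an algorithm for smooth projective geometrically integral varieties yields one for all varieties over $\Q$. According to the preprint \cite{H10}, no such algorithm exists. This is the only use we make of \cite{H10}.
\end{rem}

\end{document}
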